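\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\cW}{\mathcal{W}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\title{Cohomology of $\Aut(F_n)$ and of its pro-$p$ completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a prime $p$, we compare the mod $p$ cohomology of the principal congruence subgroups of $\Aut(F_n)$ and $\Out(F_n)$ with that of their pro-$p$ completions. If $n\ge\max\{4,p+1\}$, the two differ at every level $N\ge3$ divisible by $p$, except possibly when $p\le 7$ and $N$ is a power of $p$. For each $p\geq 11$ they also differ for the level $p$ mapping class groups of infinitely many genera, so the pro-$p$ form of the goodness conjecture for moduli spaces of curves is false. The same method shows that the goodness conjecture itself implies the solvable case of the congruence subgroup conjecture for mapping class groups. The main tools are Smith theory, the centralizers of subgroups of order $p$ that occur in Jensen's calculation of Farrell cohomology, and a theorem of Hoshi and Iijima in genus one.
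\end{abstract}

\section{Introduction}

Write $F_n$ for the free group of rank $n$ and $\Gamma_g$ for the mapping class group of the closed oriented surface $S_g$. In high degrees, the mod $p$ cohomology of $\Aut(F_n)$, $\Out(F_n)$ and $\Gamma_g$ is governed by the normalizers of elementary abelian $p$-subgroups \cite{Br}. Glover and Mislin \cite{GM} used this to study $\Out(F_n)$ in $p$-rank one. The first case of $p$-rank two was worked out by Jensen \cite{J} for $\Aut(F_n)$ and by Glover and Henn \cite{GH} for $\Out(F_n)$. We use such normalizers for a different purpose: to ask whether the cohomology can be recovered from finite quotients.

A group is \emph{good} in the sense of Serre \cite{Se} if it has the same cohomology as its profinite completion, with all finite coefficients. Goodness is open for $\Aut(F_n)$ and $\Out(F_n)$ when $n\ge3$, and for $\Gamma_g$ when $g\ge3$. For $\Gamma_g$ it is the well-known conjecture that the moduli stack of curves is an \'etale $K(\pi,1)$.

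For mod $p$ cohomology there is a smaller natural completion. Let $\Gamma$ be one of the groups above, and let $\Gamma(N)$ be the subgroup acting trivially on $H_1(F_n;\Z/N)$ or on $H_1(S_g;\Z/N)$. The pro-$p$ completion $\Gamma(p)^{(p)}$ is an open subgroup of the \emph{relative pro-$p$ completion} of $\Gamma$, studied for mapping class groups by Hain and Matsumoto \cite{HM}. A group $G$ is \emph{cohomologically $p$-complete} if
\[
H^*(G^{(p)};\F_p)\longrightarrow H^*(G;\F_p)
\]
is an isomorphism. Free groups, surface groups and pure braid groups have this property. So do the level $p$ mapping class groups in genus at most one, and an argument for all genera was proposed in \cite{Pre}. We show that the property fails.

\begin{thm}\label{main}
Let $p$ be a prime and let $N\ge3$ be a multiple of $p$. If $N$ is a power of $p$, assume that $p\ge11$. Then $\Gamma(N)$ is not cohomologically $p$-complete in each of the following cases:
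\begin{enumerate}
\item $\Gamma=\Aut(F_n)$ or $\Gamma=\Out(F_n)$, with $n\ge\max\{4,p+1\}$;
\item $\Gamma=\Gamma_g$, with $N$ a power of $p$ and $g=1+k(p-1)/2$ for some $k\ge2$.
\end{enumerate}
\end{thm}

Here and below, $\widehat G$ and $G^{(p)}$ denote the profinite and pro-$p$ completions of $G$. Cohomology of a profinite group is continuous cohomology, and its commutator subgroups are understood to be closed.

Taking $N=p$ and applying Shapiro's lemma gives the following.

\begin{cor}
Let $p\ge11$, and let $\Gamma$ be $\Aut(F_n)$ or $\Out(F_n)$ with $n\ge p+1$, or $\Gamma_g$ with $g$ as in Theorem \ref{main}(2). Then the relative pro-$p$ completion of $\Gamma$ does not compute the cohomology of $\Gamma$ with coefficients in $\F_p[\Gamma/\Gamma(p)]$. In particular, the pro-$p$ \'etale homotopy type of the moduli space of complex curves of genus $g$ with level $p$ structure is not aspherical.
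\end{cor}

The first examples at prime level are $\Aut(F_{12})$, $\Out(F_{12})$ and $\Gamma_{11}$, with $p=11$.

The method also applies to the full profinite completion, where it links two open problems. A subgroup of $\Gamma_h$ is a \emph{congruence subgroup} if it contains the kernel of $\Gamma_h\to\Out(\pi_1S_h/\Delta)$ for some characteristic subgroup $\Delta$ of finite index. Ivanov \cite{Iv} asked whether every subgroup of finite index is a congruence subgroup, or equivalently whether the \emph{congruence kernel}
\[
K_h=\ker\bigl(\widehat\Gamma_h\to\Out(\widehat{\pi_1S_h})\bigr)
\]
is trivial. The answer is known only for $h\le2$; see \cite{As,Bo2}.

\begin{thm}\label{csp}
Let $h\ge2$ and let $p$ be a prime. If $\Gamma_{ph}$ is good, then every normal subgroup of index $p$ in a congruence subgroup of $\Gamma_h$ is a congruence subgroup.

Consequently, if all the groups $\Gamma_g$ are good, then every $K_h$ is perfect, and every solvable Galois cover of a congruence cover of moduli space is a congruence cover.
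\end{thm}

We do not decide whether $\Aut(F_n)$ or $\Gamma_g$ is good, and we do not treat the levels $p^a$ with $p\le7$. The obstruction behind Theorem \ref{main} is the failure of the pro-$p$ congruence subgroup property in genus one. For the profinite completion that property holds \cite{As}, and the obstruction disappears.

The closest earlier work is that of Boggi and Zalesskii \cite{BZ}, who proved that goodness passes to normalizers of finite $p$-subgroups, for the topology induced from the ambient group. Our contribution is to play this against the structure of particular centralizers. Such a centralizer has a mapping class group of small genus as a quotient, so goodness forces the ambient completion to see all $p$-covers of that smaller group. But the smaller group also sits inside the ambient one as the group of a subsurface, and there only congruence covers can be seen.

Section \ref{smith} gives the form of Smith theory we need, and Section \ref{levels} collects facts about congruence subgroups. The centralizers are described in Section \ref{cent}. Section \ref{handle} bounds what a finite quotient can see on a subsurface, and Section \ref{one} treats genus one. Theorems \ref{main} and \ref{csp} are proved in Sections \ref{proof} and \ref{proof2}.

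\section{Smith theory}\label{smith}

Let $\Gamma$ be a group of finite virtual cohomological dimension. Let $\cW$ be a nonempty family of torsion-free normal subgroups of finite index, closed under finite intersections, and put $\overline\Gamma=\varprojlim_{W\in\cW}\Gamma/W$. Call $\cW$ \emph{$p$-acyclic} if
\[
\varinjlim_{W\in\cW}H^i(W;\F_p)=0\qquad\text{for all } i>0.
\]
If $H^*(\overline\Gamma;M)\to H^*(\Gamma;M)$ is an isomorphism for all finite $\F_p[[\overline\Gamma]]$-modules $M$, then $\cW$ is $p$-acyclic. Indeed, Shapiro's lemma identifies $H^i(W;\F_p)$ with $H^i(\overline W;\F_p)$, and a positive-degree class of a profinite group vanishes on some open subgroup.

The next lemma is essentially a case of the theorem of Boggi and Zalesskii \cite{BZ}. We include a direct proof by Smith theory for towers; compare \cite{Pal}.

\begin{lemma}\label{smithlemma}
Suppose that $\cW$ is $p$-acyclic. Let $P\le\Gamma$ have order $p$, and let $C$ be its centralizer in $\Gamma$. Then:
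\begin{enumerate}
\item $\varinjlim_W H^i(C\cap W;\F_p)=0$ for all $i>0$;
\item the centralizer of $P$ in $\overline\Gamma$ is the closure of the image of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite-dimensional contractible $\Gamma$-CW complex $X$ with finite stabilizers, each of which fixes its cell pointwise \cite[VIII.11]{Br}. Put $Y_W=X/W$. This is a $K(W,1)$ on which $P$ acts.

The preimage of $Y_W^P$ in $X$ is the disjoint union of the sets $X^{P'}$, where $P'$ runs over the subgroups of order $p$ in $WP$. Each $X^{P'}$ is nonempty and $\F_p$-acyclic by Smith's theorem. So the components of $Y_W^P$ correspond to the $W$-conjugacy classes of the subgroups $P'$. An element of $W$ normalizing $P$ centralizes it, because $W\cap P=1$. Hence the component corresponding to $P$ is
\[
Z_W=X^P/(C\cap W),\qquad\text{with}\quad H^*(Z_W;\F_p)=H^*(C\cap W;\F_p).
\]

Let $\mathcal C$ and $\mathcal D$ be the direct limits of the cellular $\F_p$-cochain complexes of $Y_W$ and $Y_W^P$. Both are bounded. The kernel of the surjection $\mathcal C\to\mathcal D$ is a bounded complex of direct limits of coinduced $\F_pP$-modules, so its Tate hypercohomology vanishes. By hypothesis, the inclusion of the constants $\F_p\to\mathcal C$ is a quasi-isomorphism. Since $P$ acts trivially on $\mathcal D$, we obtain
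\[
\F_p=\widehat H^0(P;\mathcal C)\cong\widehat H^0(P;\mathcal D)\cong\bigoplus_jH^j(\mathcal D).
\]
Thus $H^*(\mathcal D)$ consists of the constants. The spaces $Z_W$ form a subsystem of the system $Y_W^P$, and each restriction $H^*(Y_W^P)\to H^*(Z_W)$ is onto. This proves (1).

For (2), fix $W$. The characteristic function of $Z_W$ becomes constant on $Y_{W'}^P$ for some $W'\le W$, and its value there is $1$. So all of $Y_{W'}^P$ maps into $Z_W$. Let $z\in\overline\Gamma$ centralize $P$, and choose $\gamma\in\Gamma$ with the same image as $z$ in $\Gamma/W'$. Then $\gamma P\gamma^{-1}\le W'P$, so $\gamma P\gamma^{-1}$ is $W$-conjugate to $P$. Hence $w\gamma$ normalizes $P$ for some $w\in W$. It centralizes $P$ modulo $W$, and therefore lies in $C$. So the image of $z$ in each $\Gamma/W$ lies in the image of $C$.
\end{proof}

\section{Congruence subgroups}\label{levels}

The groups $\Aut(F_n)$, $\Out(F_n)$ and $\Gamma_g$ have finite virtual cohomological dimension \cite{CV,FM}, and $\Gamma(N)$ is torsion-free for $N\ge3$ \cite{BT,FM}. For a multiple $N\ge3$ of $p$, let
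\[
\cW_N=\{W\lhd\Gamma : W\le\Gamma(N),\ \Gamma(N)/W\text{ is a finite $p$-group}\}.
\]
This family defines the pro-$p$ topology of $\Gamma(N)$. It contains every $\Gamma(Np^j)$, so $\cW_{Np}$ is cofinal in $\cW_N$.

If $\Gamma(N)$ is cohomologically $p$-complete, then $\cW_N$ is $p$-acyclic. To see this, note that every finite $\F_p$-module over a pro-$p$ group has a filtration with trivial quotients. The comparison map is therefore an isomorphism for all such modules, and the remark before Lemma \ref{smithlemma} applies to $\Gamma(N)$.

The following lemma is needed only when $N$ is not a power of $p$.

\begin{lemma}\label{unip}
Let $\Gamma=\Aut(F_n)$ or $\Out(F_n)$ with $n\ge3$, and let $W\in\cW_N$. If the image of a subgroup $D\le\Gamma$ in $GL_n(\F_p)$ is a $p$-group, then $D$ acts on $\Gamma(N)/W$ through a $p$-group of automorphisms.
\end{lemma}

\begin{proof}
Let $H=H_1(F_n;\Z)$ and $IA_n=\ker(\Aut(F_n)\to GL(H))$. We use two standard equivariant isomorphisms. The abelianization of $IA_n$ is $\mathrm{Hom}(H,\Lambda^2H)$ \cite{Ka}, and the abelianization of the level $N$ subgroup of $SL_n(\Z)$ is $\mathfrak{sl}_n(\Z/N)$ \cite{LS}. For $\Aut(F_n)$ they give an equivariant exact sequence
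\[
\mathrm{Hom}(H,\Lambda^2H)\otimes\F_p\longrightarrow H_1(\Gamma(N);\F_p)\longrightarrow\mathfrak{sl}_n(\F_p)\longrightarrow0 .
\]
The action on the outer terms factors through $GL_n(\F_p)$, so $D$ acts on the middle term through a $p$-group. The same then holds for $\Out(F_n)$, whose level $N$ subgroup is a quotient of that of $\Aut(F_n)$. Finally, the automorphisms of a finite $p$-group that are trivial on its Frattini quotient form a $p$-group.
\end{proof}

\section{Centralizers of $p$-subgroups}\label{cent}

Let $\Sigma$ be a torus with one boundary component, and put $B=\Mod(\Sigma)$. Mapping classes always fix the boundary pointwise. Let $\Lambda(N)$ be the level $N$ subgroup of $SL_2(\Z)$, and let $B(N)$ be its preimage under the surjection $B\to SL_2(\Z)$.

View $\Sigma$ as a boundary connected summand of a surface $S$ of genus two with one boundary component. Call a homomorphism $\Mod(S)\to\Gamma$ \emph{standard} if it comes from an embedding $S\subset S_g$, or from a decomposition $F_n=\pi_1S*F_{n-4}$ with trivial action on the second factor. In both cases $H_1(S)$ is an invariant direct summand of $H_1(S_g)$ or $H_1(F_n)$.

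\begin{prop}\label{centralizer}
Let $\Gamma$, $p$ and $N$ be as in Theorem \ref{main}. There is a subgroup $P\le\Gamma$ of order $p$, with centralizer $C$, and there are homomorphisms
\[
\iota\colon B\to C,\qquad r\colon C\cap\Gamma(N)\to\Lambda(N)
\]
with the following properties.
\begin{enumerate}
\item $\iota$ is a pointwise product of homomorphisms $\iota_j\colon B\to\Gamma$ whose images commute with one another, and each $\iota_j$ extends to a standard homomorphism on $\Mod(S)$.
\item $\iota(B(N))\le\Gamma(N)$, and $r\iota\colon B(N)\to\Lambda(N)$ is the natural map.
\end{enumerate}
\end{prop}

\begin{proof}
CASE 1: $\Gamma=\Aut(F_n)$ or $\Out(F_n)$. We use the graphs that define the subgroups $B_k$ of \cite{J}. Put $k=n-p-1$. Join the vertex of a rose $R_k$ to the vertex of a rose $R_2$ by $p$ edges, and take the first vertex as basepoint. The resulting graph has rank $n$. Let $P$ permute the $p$ edges cyclically and fix both roses.

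Let $A_0$ and $A$ be the free factors carried by $R_k$ and $R_2$. Homotopy equivalences of the graph supported on $R_2$ commute with $P$. They give a copy of $\Aut(A)$ in $C$, acting trivially on a free complement of $A$. Identify $A$ with $\pi_1\Sigma$, and let $\iota$ be the restriction to $B\le\Aut(A)$. Since $n\ge4$, property (1) holds with a single factor.

Let $E\le\Aut(F_n)$ be the preimage of the image of $P$ in $\Out(F_n)$. It is the fundamental group of the quotient graph of groups, so
\[
E=(P_0\times A_0)*(P_1\times A),\qquad P_0\cong P_1\cong\Z/p .
\]
Every subgroup of order $p$ in $E$ is conjugate, by an element of $F_n$, to $P_0$ or $P_1$. The centralizers of these two subgroups in $F_n$ are $A_0$ and $A$. An automorphism representing an element of $C$ normalizes $E$, so it carries $A$ to a conjugate of $A$ or of $A_0$. If it acts trivially on $H_1(F_n;\Z/N)$, the second alternative is impossible. Thus $C\cap\Gamma(N)$ preserves the summand $H_1(A)\cong\Z^2$ of $H_1(F_n)$. Its action on this summand defines $r$, and (2) is clear.

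CASE 2: $\Gamma=\Gamma_g$. Take a $\Z/p$-cover of the torus, branched at $k$ points in a disc and trivial over the complement $\Sigma$ of that disc. Such a cover exists because $p$ is odd and $k\geq2$. Its genus is $1+k(p-1)/2=g$. Let $P$ be the deck group. The preimage of $\Sigma$ consists of $p$ disjoint copies $\Sigma_j$. Let $\iota_j$ be the action of $B$ on $\Sigma_j$, and put $\iota=\prod_j\iota_j$. Then $\iota(B)\le C$, and (1) holds.

The lattice $H_1(S_g;\Z)^P$ has rank two. It contains the diagonal copy of $H_1(\Sigma)$ in $\bigoplus_jH_1(\Sigma_j)$, and that copy is a direct summand of $H_1(S_g)$. The two lattices therefore coincide. The action of $C\cap\Gamma(N)$ on this lattice defines $r$, and (2) is again clear.
\end{proof}

\section{Adding a handle}\label{handle}

In this section $\Sigma$ has genus $h\ge1$ and one boundary component, and it is a boundary connected summand of a surface $S$ of genus $h+1$ with one boundary component. Put $F=\pi_1\Sigma$, with basepoint on the boundary. The argument below rests on an idea of Asada \cite{As} and Kent \cite{Ke}, that congruence kernels commute with pushing subgroups. We use it only as a tool.

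Choose simple closed curves $a,b$ in $S\setminus\Sigma$ meeting once transversely. Choose an arc $\alpha$ outside $\Sigma$ from $\partial\Sigma$ to $a$, disjoint from $b$. A regular neighborhood $\Sigma^+$ of $\Sigma\cup\alpha\cup a$ has two boundary components, one of them parallel to $a$. Capping that component with a disc gives a surface $\Sigma^\circ$, which is $\Sigma$ with a collar attached. Define
\[
D=\ker\bigl(\Mod(\Sigma^+)\to\Mod(\Sigma^\circ)\bigr).
\]
This is the disc-pushing subgroup \cite[\S4.2.5]{FM}. Writing $T_c$ for the Dehn twist about a curve $c$, there is a central extension
\begin{equation}\label{push}
1\longrightarrow\langle T_a\rangle\longrightarrow D\longrightarrow F\longrightarrow1 .
\end{equation}
The group $\Mod(\Sigma)$ normalizes $D$, and conjugation induces its usual action on $F$. We use the same names for the images of these groups in $\Mod(S)$.

The group $D$ acts unipotently on the first homology of $S$, or of any surface or free group containing $S$ in the standard way. Indeed, $D$ fixes $[a]$, acts trivially on $H_1(\Sigma^+)/[a]$, and moves every class by an element of the image of $H_1(\Sigma^+)$.

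\begin{lemma}\label{generate}
The subgroup of $\Mod(S)$ generated by $D$ and $T_b$ contains $\Mod(\Sigma)$.
\end{lemma}

\begin{proof}
The group $\Mod(\Sigma)$ is generated by twists about nonseparating curves $\gamma\subset\Sigma$. Given $\gamma$, extend $\alpha$ inside $\Sigma$ until it first meets $\gamma$. Let $\gamma'\subset\Sigma^+$ be the band sum of $\gamma$ and $a$ along the extended arc. Then $\gamma'$ is disjoint from $\gamma$, meets $b$ once, and is isotopic to $\gamma$ in $\Sigma^\circ$. Hence $u=T_{\gamma'}T_\gamma^{-1}$ lies in $D$.

Put $x=T_{\gamma'}T_bT_{\gamma'}=T_bT_{\gamma'}T_b$. Since $T_\gamma$ commutes with $T_{\gamma'}$ and $T_b$, we have $T_buT_b=T_\gamma^{-1}x$ and $uT_bu=T_\gamma^{-2}x$. Therefore
\[
T_\gamma=(T_buT_b)(uT_bu)^{-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{central}
Let $q$ be a homomorphism from $\Mod(S)$ to a finite group, and let $m$ be the order of $q(T_a)$. Suppose that $\ker q$ acts trivially on $H_1(S;\Z/m)$. Let $G=q(D)/\langle q(T_a)\rangle$, regarded as a $\Mod(\Sigma)$-invariant quotient of $F$ by means of \eqref{push}.

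If $\varphi\in\Mod(\Sigma)$ acts trivially on $G$ and on $H_1(\Sigma;\Z/m)$, then $q(\varphi)$ commutes with $q(D)$ and with $q(\Mod(\Sigma))$.
\end{lemma}

\begin{proof}
Let $d\in D$. Since $\varphi$ acts trivially on $G$, we have $q([\varphi,d])=q(T_a)^j$ for some $j$. So $[\varphi,d]T_a^{-j}$ acts trivially on $H_1(S;\Z/m)$. The element $\varphi$ also acts trivially there, and hence so does $T_a^j$. As $a$ is nonseparating, $m$ divides $j$. Thus $q(\varphi)$ commutes with $q(D)$. It also commutes with $q(T_b)$, because $b$ is disjoint from $\Sigma$. Now apply Lemma \ref{generate}.
\end{proof}

The hypothesis on $\ker q$ can always be arranged by replacing $q$ with its product with the action on $H_1(\,\cdot\,;\Z/m)$. This does not change $m$.

\section{The congruence kernel in genus one}\label{one}

Return to the case where $\Sigma$ has genus one, so that $F$ has rank two. Assume that $p^2$ divides $N$, and put
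\[
\Psi=B(N)^{(p)},\qquad\Phi=\Lambda(N)^{(p)} .
\]
The map $\Psi\to\Phi$ is onto, and $\Phi$ is a nonabelian free pro-$p$ group. Since $B(N)$ acts trivially on $H_1(F;\F_p)$, its image in $\Aut(F^{(p)})$ lies in a pro-$p$ subgroup. We may therefore define
\[
L=\ker\bigl(\Psi\to\Aut(F^{(p)})\bigr),\qquad K=\ker\bigl(\Phi\to\Out(F^{(p)})\bigr).
\]

The arithmetic input to Theorem \ref{main} is the following result, which is part of Theorem A of \cite{HI}.

\begin{thm}[Hoshi and Iijima]\label{HI}
For $p\ge11$, the homomorphism $\Lambda(p)^{(p)}\to\Out(F^{(p)})$ is not injective.
\end{thm}

We also use some standard properties of free pro-$p$ groups \cite{RZ}. Closed subgroups are free, open subgroups obey the Schreier formula, and centralizers of nontrivial elements are procyclic. It follows that a nontrivial closed normal subgroup of a nonabelian free pro-$p$ group is itself nonabelian and free.

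\begin{lemma}\label{nonabelian}
Suppose that $p\ge11$, or that $N$ is not a power of $p$. Then the image of $L$ in $\Phi$ is not abelian.
\end{lemma}

\begin{proof}
We first show that $K\ne1$. If $N$ is a power of $p$, then $\Phi$ is an open subgroup of $\Lambda(p)^{(p)}$. The kernel in Theorem \ref{HI} is infinite, so it meets $\Phi$ nontrivially.

Otherwise write $N=p^eN'$, with $N'>1$ prime to $p$ and $e\ge2$. The outer action of $\Phi$ factors through the free pro-$p$ group $\Phi_0=\Lambda(p^e)^{(p)}$. Put
\[
s=[\Lambda(p^e):\Lambda(N)]=|SL_2(\Z/N')|.
\]
The image of $\Phi$ in $\Phi_0$ is open, and its index is a power of $p$ dividing $s$. That index is less than $s$, because $s$ is divisible by a prime factor of $N'$. By the Schreier formula, the image has smaller rank than $\Phi$. So $\Phi\to\Phi_0$ is not injective, and again $K\ne1$.

It follows that $K$ is a nonabelian free pro-$p$ group, and so $[K,K]$ is not abelian. Let $\widetilde K$ be the preimage of $K$ in $\Psi$. It acts on $F^{(p)}$ by inner automorphisms that fix the class of the boundary loop. The centralizer of that class is abelian, so $[\widetilde K,\widetilde K]\le L$. Hence the image of $L$ contains $[K,K]$.
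\end{proof}

\section{Cohomology of $\Gamma(N)$: Proof of Theorem \ref{main}}\label{proof}

Suppose that $\Gamma(N)$ is cohomologically $p$-complete, so that $\cW_N$ is $p$-acyclic. Replacing $N$ by $Np$ preserves this condition, and we may assume that $p^2$ divides $N$. Take $P$, $C$, $\iota$ and $r$ from Proposition \ref{centralizer}. For each $W\in\cW_N$, the map $\iota$ induces a continuous homomorphism
\[
\iota_W\colon\Psi\to\Gamma(N)/W .
\]

\medskip
\noindent\textbf{Claim 1.} \emph{For every open normal subgroup $U$ of $\Phi$ there is $W\in\cW_N$ such that $\ker\iota_W$ maps into $U$.}

\smallskip
Choose a chain
\[
\Lambda(N)=U_0\ge U_1\ge\dots\ge U_t=U\cap\Lambda(N)
\]
in which each term is normal of index $p$ in the preceding one. We find $W_i\in\cW_N$ with $r(C\cap W_i)\le U_i$, starting from $W_0=\Gamma(N)$. Given $W_i$, the composite
\[
C\cap W_i\longrightarrow U_i\longrightarrow U_i/U_{i+1}\cong\Z/p
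\]
is a class in $H^1(C\cap W_i;\F_p)$. By Lemma \ref{smithlemma}(1), it vanishes on $C\cap W_{i+1}$ for some $W_{i+1}\le W_i$.

Put $W=W_t$. The kernel of $\iota_W$ is the closure of $\iota^{-1}(W)\cap B(N)$, and this subgroup maps into $U$ by Proposition \ref{centralizer}(2). This proves Claim 1.

\medskip
\noindent\textbf{Claim 2.} \emph{For every $W\in\cW_N$, the group $\iota_W(L)$ is abelian.}

\smallskip
By Proposition \ref{centralizer}(1), it suffices to treat one factor $\iota_j$. Extend it to a standard homomorphism, and let $q\colon\Mod(S)\to\Gamma/W$ be the composite. The twist $T_a$ has order $N$ in $\Gamma/\Gamma(N)$, so the order $m$ of $q(T_a)$ is $N$ times a power of $p$. We may replace $W$ by the smaller subgroup $W\cap\Gamma(m)\in\cW_N$. The hypothesis of Lemma \ref{central} then holds.

We assert that
\begin{equation}\label{split}
q(D)=Q_p\times Q',
\end{equation}
where $Q_p$ is a $p$-group and $Q'$ has order prime to $p$. Let $A=q(D)\cap(\Gamma(N)/W)$, a normal $p$-subgroup of $q(D)$. The quotient $q(D)/A$ is the image of $D$ in $\Gamma/\Gamma(N)$. It is nilpotent, because $D$ acts unipotently on homology.

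If $N$ is a power of $p$, this quotient is a $p$-group and we take $Q'=1$. Otherwise we are in case (1) of the theorem, and Lemma \ref{unip} shows that every element of $q(D)$ of order prime to $p$ centralizes $A$. By the Schur--Zassenhaus theorem, the preimage of the Hall $p'$-subgroup of $q(D)/A$ is then a direct product $A\times Q'$. So $Q'$ is normal in $q(D)$. The preimage $Q_p$ of the Sylow $p$-subgroup of $q(D)/A$ is normal as well, and \eqref{split} follows.

The subgroup $Q'$ is characteristic in $q(D)$ and injects into $\Gamma/\Gamma(N)$. Hence $B(N)$ acts trivially on $Q'$. The group $G$ of Lemma \ref{central} is thus the product of a $p$-group $G_p$, which is a quotient of $F^{(p)}$, and a group on which $B(N)$ acts trivially. Likewise, $B(N)$ acts trivially on the prime-to-$p$ part of $H_1(\Sigma;\Z/m)$.

Now let $\ell\in L$. By density, some $\varphi\in B(N)$ has the same image as $\ell$ in $\Gamma/W$ and acts as $\ell$ does, that is trivially, on $G_p$ and on the $p$-part of $H_1(\Sigma;\Z/m)$. So $\varphi$ acts trivially on $G$ and on $H_1(\Sigma;\Z/m)$. By Lemma \ref{central}, $q(\varphi)$ is central in $q(B)$. This proves Claim 2.

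\medskip
The two claims show that $[L,L]$ maps into every open normal subgroup of $\Phi$. So the image of $L$ in $\Phi$ is abelian, contrary to Lemma \ref{nonabelian}. \qed

\section{Goodness and congruence subgroups: Proof of Theorem \ref{csp}}\label{proof2}

Now let $\Sigma$ have genus $h\ge2$ and one boundary component. Put $M=\Mod(\Sigma)$, $F=\pi_1\Sigma$ and
\[
K_\Sigma=\ker\bigl(\widehat M\to\Aut(\widehat F)\bigr).
\]
Let $\Gamma_{h,1}=M/\langle T_{\partial\Sigma}\rangle$ be the mapping class group of the once-punctured surface. We need three known results.

\begin{fact}\label{facts}\leavevmode
\begin{enumerate}
\item Forgetting the puncture maps the kernel of $\widehat\Gamma_{h,1}\to\Out(\widehat F)$ onto $K_h$ \textup{\cite{HoM,Bo1}}.
\item The centralizer in $\widehat F$ of the class $c$ of the boundary loop is the closure of $\langle c\rangle$ \textup{\cite[Lemma 1.3.7]{Mo}}.
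\item If $\Upsilon\le\Gamma_g$ is the centralizer of a hyperelliptic involution, then $\widehat\Upsilon\to\Out(\widehat{\pi_1S_g})$ is injective \textup{\cite{Bo1,Bo2}}.
\end{enumerate}
\end{fact}

\begin{lemma}\label{onto}
The map $\widehat M\to\widehat\Gamma_h$ given by capping the boundary carries $K_\Sigma$ onto $K_h$.
\end{lemma}

\begin{proof}
Elements of $K_\Sigma$ clearly map into $K_h$. By Fact \ref{facts}(1), an element of $K_h$ has a lift to $\widehat M$ that acts on $\widehat F$ by an inner automorphism. This automorphism fixes $c$, so by Fact \ref{facts}(2) it is conjugation by $c^\lambda$ for some $\lambda\in\widehat\Z$. The twist $T_{\partial\Sigma}$ acts as conjugation by $c^{\pm1}$ and is trivial in $\Gamma_h$. Multiplying the lift by a suitable profinite power of this twist moves it into $K_\Sigma$.
\end{proof}

\begin{lemma}\label{dies}
Suppose that $g>h$ and that $\Gamma_g$ is good. For every embedding $\Sigma\subset S_g$, the image of $K_\Sigma$ in $\widehat\Gamma_g$ is trivial.
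\end{lemma}

\begin{proof}
Let $z$ be an element of the image. Choose Lickorish generators of $\Gamma_g$ \cite[\S4.4]{FM} so that $\Sigma$ contains the first $h$ handles. All but one of them are twists about curves that lie in $\Sigma$ or are disjoint from $\Sigma$. Take $a$ and $b$ in the next handle, and choose $\alpha$ so that the remaining curve is one of the band sums $\gamma'$ in the proof of Lemma \ref{generate}. Then $\Gamma_g$ is generated by $M$, by $D$, and by mapping classes supported outside $\Sigma$.

Consider any finite quotient of $\Gamma_g$, refined so that Lemma \ref{central} applies. The image of $z$ in it is the image of an element $\varphi\in M$ that acts trivially on $G$ and on $H_1(\Sigma;\Z/m)$. By that lemma, it commutes with the images of all the generators just listed. Hence $z$ is central in $\widehat\Gamma_g$.

In particular $z$ centralizes a hyperelliptic involution. Since $\Gamma_g$ is good, its torsion-free normal subgroups of finite index form a $2$-acyclic family. By Lemma \ref{smithlemma}(2), $z$ lies in the image of $\widehat\Upsilon$.

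On the other hand, $\pi_1S_g$ is generated by $F$ and by the fundamental group of the complement of $\Sigma$, and $M$ fixes the latter. So $K_\Sigma$ acts trivially on $\widehat{\pi_1S_g}$. Fact \ref{facts}(3) now gives $z=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{csp}]
Take a $\Z/p$-cover of $S_h$, branched at two points in a disc and trivial over the complement $\Sigma$ of that disc. It has genus $g=ph$. Let $P\le\Gamma_g$ be the deck group and $C$ its centralizer. Acting simultaneously on the $p$ lifts of $\Sigma$ defines $\iota\colon M\to C$.

Let $E\le\Aut(\pi_1S_g)$ be the preimage of $P$. It is the orbifold fundamental group of the quotient, and $\pi_1S_h$ is the quotient of $E$ by the subgroup generated by its torsion. An automorphism representing an element of $C$ normalizes $E$, and so acts on $\pi_1S_h$. This defines a homomorphism $r\colon C\to\Out(\pi_1S_h)$. Its image preserves orientation, because the cover has nonzero degree, and so lies in $\Gamma_h$. The composite $r\iota$ is the capping map $M\to\Gamma_h$.

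Let $V\le\Gamma_h$ be a congruence subgroup and let $\psi\colon V\to\Z/p$ be a homomorphism. The cover is totally ramified, so $\pi_1S_g\to\pi_1S_h$ is onto. The preimage of a characteristic subgroup of finite index in $\pi_1S_h$ contains such a subgroup of $\pi_1S_g$. Hence there is a torsion-free normal subgroup $W$ of finite index in $\Gamma_g$ with $r(C\cap W)\le V$.

Since $\Gamma_g$ is good, Lemma \ref{smithlemma}(1) applies to the class $\psi r\in H^1(C\cap W;\F_p)$. After shrinking $W$ we therefore have
\[
r(C\cap W)\le\ker\psi .
\]
Applying Lemma \ref{dies} to each lift of $\Sigma$ shows that $\iota$ sends $K_\Sigma$ to the identity of $\widehat\Gamma_g$. So $K_\Sigma$ lies in the closure of $\iota^{-1}(W)$. By Lemma \ref{onto}, $K_h$ lies in the closure of $\ker\psi$ in $\widehat\Gamma_h$. This says exactly that $\ker\psi$ is a congruence subgroup.

If this holds for every $p$, induction along a composition series gives the statement about solvable covers. Moreover, $H^1(K_h;\F_p)$ is the direct limit of the groups $H^1(V;\F_p)$ over congruence subgroups $V$, and we have shown that each class in this system restricts to zero on $K_h$. So $H^1(K_h;\F_p)=0$ for all $p$, and $K_h$ is perfect.
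\end{proof}

\end{document}
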